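\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lemma}{Lemma}

\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\we}{\wedge}
\newcommand{\bth}{\bar\theta}
\newcommand{\bet}{\bar\eta}
\newcommand{\bps}{\bar\psi}
\newcommand{\ka}{K{\"a}hler }

\title[Almost K\"ahler 4-manifolds and the third Gray condition]
{Structure equations of almost K\"ahler 4-manifolds with the third Gray
condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Apostolov, Armstrong
and Dr\u{a}ghici which describes locally all non-K\"ahler almost K\"ahler
4-manifolds satisfying the third curvature condition of Gray. In a suitable
coframe, the identity $d^2=0$ reduces the problem to the Maurer--Cartan
equations of $SL_2(\R)\ltimes\R^2$. The normal form is obtained at every point,
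including the zeros of the Nijenhuis tensor. We also reprove that there are no
compact examples, without the classification of complex surfaces or
Seiberg--Witten theory.
\end{abstract}

\maketitle

\section{Introduction}

An {\it almost \ka structure} $(g,J,\Om)$ consists of a Riemannian metric $g$
and an orthogonal almost complex structure $J$ for which the 2-form
$\Om=g(J\cdot,\cdot)$ is closed. It is \ka when $J$ is integrable, and
{\it strictly} almost \ka otherwise. Much of the work on these structures asks
which curvature conditions force integrability. Goldberg \cite{Go} conjectured
that the Einstein condition does so on a compact manifold. Compactness cannot be
dropped, as the Ricci-flat four-dimensional examples of Nurowski--Przanowski and
Tod show \cite{NuP,Arm}. We refer to \cite{AD} for a survey.

This paper is about the {\it third curvature condition of Gray} \cite{Gr},
\begin{equation}\label{gray3}
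R_{XYZU}=R_{JXJYJZJU}.
\end{equation}
In dimension four it holds exactly when the Ricci tensor is $J$-invariant and
$\Om$ is an eigenform of the Weyl tensor \cite{TV}. Its strictly almost \ka
solutions were determined by Apostolov, Armstrong and Dr\u{a}ghici \cite{AAD2},
following earlier results on the Einstein case \cite{Arm} and on the second Gray
condition \cite{AAD1}. Our purpose is to give a simpler proof of their
classification, in the following form.

\begin{theo}\label{thm1}
Given an oriented surface $\Sigma$ with metric $g_\Sigma$ and area form
$\Om_\Sigma$, and a non-constant holomorphic function $h=w+iv$ on $\Sigma$ with
$w>0$, define on $\Sigma\times\R^2$, with coordinates $(z,t)$ on the second
factor,
\begin{equation}\label{model}
\Om=\Om_\Sigma-dz\we dt,\qquad
g=g_\Sigma+w\,dz^2+\frac1w(dt+v\,dz)^2 .
\end{equation}
\begin{enumerate}
\item[\rm(i)] The pair {\rm(\ref{model})} is a strictly almost \ka structure
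satisfying {\rm(\ref{gray3})}.
\item[\rm(ii)] Every point of a connected strictly almost \ka 4-manifold
satisfying {\rm(\ref{gray3})} has a neighborhood isomorphic to an open subset of
one of the models {\rm(\ref{model})}.
\end{enumerate}
\end{theo}

In \cite[Theorem 1]{AAD2}, part (ii) is stated on a dense open set and up to
homothety, so the above version is slightly stronger.

The proof in \cite{AAD2} rests on the $U(2)$-components of the differential
Bianchi identity. These are used in a Weitzenb\"ock formula for the Nijenhuis
tensor, to which Aronszajn's unique continuation theorem is applied. They are
used again in a comparison of the Chern forms of three successive ``opposite''
almost complex structures, which shows that a certain opposite structure $I$ is
K\"ahler. The normal form is then taken from \cite[Theorem 2]{AAD1}, where
Killing fields are constructed and LeBrun's ansatz \cite{LeB} is invoked. We know
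of no other proof.

We keep from \cite{Arm,AAD1,AAD2} the splitting of the tangent bundle by the \ka
nullity and the idea of proving that $I$ is K\"ahler, but we use none of their
results. The simplification comes from a change of coframe. We multiply the
second form of a unitary coframe by the Nijenhuis tensor, and this removes one of
the two diagonal connection forms from the equations. Differentiating three
equations once each then gives the Maurer--Cartan equations of
$SL_2(\R)\ltimes\R^2$ (Proposition \ref{key}). They show that $I$ is K\"ahler,
and they integrate directly to (\ref{model}). A single cut-off argument gives
both unique continuation and the extension of $I$ across the zeros of the
Nijenhuis tensor.

The same equations lead to the second main result of \cite{AAD2}, which extends
\cite{ADK,Arm}.

\begin{theo}\label{thm2}
On a compact 4-manifold, every almost \ka structure satisfying
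{\rm(\ref{gray3})} is K\"ahler.
\end{theo}

The original argument goes through the Enriques--Kodaira classification, results
of Taubes, and the theory of holomorphic foliations and automorphisms of ruled
surfaces. Ours starts in the same way, from the vanishing of the Euler
characteristic. After that, the main tools are Hodge theory for 1-forms,
Liouville's theorem and the maximum principle.

Several ingredients have precedents. In any dimension, Nagy
\cite[Section 3]{Nagy} expressed (\ref{gray3}) through the torsion of the
canonical Hermitian connection, and showed that this torsion is parallel in the
directions orthogonal to the \ka nullity. Lemma \ref{adapted} and the identities
$p=q=0$ in Section 4.1 are four-dimensional versions of these facts. The
coefficient $5$ which produces our contradiction also appears at the end of the
proof of \cite[Proposition 2]{AAD2}. The group $SL_2(\R)\ltimes\R^2$ is that of
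the geometry $F^4$ of \cite{Wall}, which was identified with the homogeneous
member of (\ref{model}) in \cite{AAD1}. The cut-off in Section 4.2 is the usual
capacity argument for removing a polar set. Section 5 adapts the Albanese map,
and the classical fact that a compact family of smooth elliptic curves has
constant modulus.

Section 2 sets up the structure equations and Section 3 treats the examples.
Sections 4 and 5 contain the proofs of Theorems \ref{thm1}(ii) and \ref{thm2}.

\section{Almost \ka geometry in a unitary coframe}

\subsection{The structure equations}
Let $(M,g,J,\Om)$ be an almost Hermitian 4-manifold. A {\it unitary coframe} is
a local pair of $(1,0)$-forms $\theta,\eta$ with
$$g=|\theta|^2+|\eta|^2,\qquad \Om=\tfrac i2(\theta\we\bth+\eta\we\bet).$$
It identifies the tangent spaces with $\mathbb C^2$. The Levi-Civita connection
form then acts by $\xi\mapsto A\xi+B\bar\xi$, with $A$ skew-Hermitian and $B$
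skew-symmetric:
$$A=\begin{pmatrix} i\alpha&\sigma\\ -\bar\sigma& i\beta\end{pmatrix},\qquad
B=\begin{pmatrix}0&-\nu\\ \nu&0\end{pmatrix}.$$
Here $\alpha,\beta$ are real 1-forms and $\sigma,\nu$ are complex ones. They are
uniquely determined by the absence of torsion:
\begin{equation}\label{str}
\begin{split}
d\theta&=-i\alpha\we\theta-\sigma\we\eta+\nu\we\bet,\\
d\eta&=-i\beta\we\eta+\bar\sigma\we\theta-\nu\we\bth .
\end{split}
\end{equation}
The part of the connection form that anticommutes with $J$ is $B$. Hence
$\na_XJ=0$ if and only if $\nu(X)=0$, and $|\nu|^2$ is a constant multiple of
$|\na J|^2$. A change of unitary coframe alters
$\operatorname{tr}A=i(\alpha+\beta)$ by a closed form, so $d(\alpha+\beta)$ is a
smooth 2-form on all of $M$.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item[\rm(i)] $\Om$ is closed if and only if $\nu$ has type $(0,1)$. In that case
$J$ is integrable if and only if $\nu=0$.
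\item[\rm(ii)] Condition {\rm(\ref{gray3})} holds if and only if
$d\nu+i(\alpha+\beta)\we\nu$ has no $(1,1)$-component.
\item[\rm(iii)] The orthogonal almost complex structure $I$ whose $(1,0)$-forms
are spanned by $\bth,\eta$ is parallel if and only if $\sigma=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By (\ref{str}), $d\Om=2\operatorname{Im}(\nu\we\bth\we\bet)$. The form
$\nu\we\bth\we\bet$ has type $(1,2)$, so its imaginary part vanishes only if the
form itself does, that is, only if $\nu$ has type $(0,1)$. The $(0,2)$-components
of $d\theta$ and $d\eta$ are then $\nu\we\bet$ and $-\nu\we\bth$.

(ii) Condition (\ref{gray3}) says that the symmetric operator $R$ does not couple
$J$-invariant 2-forms with $J$-anti-invariant ones. Equivalently, the part of the
curvature form that anticommutes with $J$ has no $(1,1)$-component. This part is
the skew-symmetric matrix $dB+A\we B+B\we\bar A$, whose lower left entry is
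$d\nu+i(\alpha+\beta)\we\nu$.

(iii) The coframe $(\bth,\eta)$ satisfies (\ref{str}) with
$(\alpha,\beta,\sigma,\nu)$ replaced by $(-\alpha,\beta,-\bar\nu,-\bar\sigma)$.
\end{proof}

\subsection{The \ka nullity and the Gray condition}
From now on $\Om$ is closed. Let $U$ be the open set where $\na J\ne0$. On $U$,
the {\it \ka nullity} $D=\{X:\na_XJ=0\}=\ker\nu$ is a $J$-invariant plane field.

Call a unitary coframe {\it adapted} if $\nu=n\bth$ for some smooth complex
function $n$. On $U$ this means that $\ker\theta=D$ and $\ker\eta=D^\perp$, so
adapted coframes exist near each point of $U$. For an adapted coframe put
$$\psi=n\bet,\qquad \lambda=dn+in(2\alpha+\beta).$$
Then (\ref{str}) gives
\begin{equation}\label{ad}
\begin{split}
d\theta&=-i\alpha\we\theta-\psi\we\bth-\sigma\we\eta,\\
d\psi&=-2i\alpha\we\psi+\lambda\we\bet+n\sigma\we\bth .
\end{split}
\end{equation}

\begin{Lemma}\label{adapted}
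In an adapted coframe, {\rm(\ref{gray3})} holds if and only if $\lambda$ and
$n\bar\sigma$ have type $(0,1)$.
\end{Lemma}

\begin{proof}
By (\ref{ad}),
$$d\nu+i(\alpha+\beta)\we\nu=\lambda\we\bth-n\bar\sigma\we\bet-n\bps\we\theta .$$
The last term has type $(2,0)$. Now apply Lemma \ref{basic}(ii).
\end{proof}

\section{The examples}

We prove Theorem \ref{thm1}(i). Choose a local $(1,0)$-form $\eta$ on $\Sigma$
with $|\eta|^2=g_\Sigma$, and let $\beta$ be its connection form, so that
$d\eta=-i\beta\we\eta$. Set
$$\theta=w^{-1/2}(dt+i\bar h\,dz),\qquad \alpha=\frac{dv}{2w},\qquad
\psi=\frac{d\bar h}{2w}.$$
Then $(\theta,\eta)$ is a unitary coframe for (\ref{model}), and $\Om$ is
evidently closed. Since $\theta-\bth=2iw^{1/2}dz$, we have
$$d\theta=-\frac{dw}{2w}\we\theta+\psi\we(\theta-\bth)
=-i\alpha\we\theta-\psi\we\bth .$$
As $h$ is holomorphic, $\psi=n\bet$ for a function $n$. Thus (\ref{str}) holds
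with $\sigma=0$ and $\nu=n\bth$. Moreover
$$d\psi+2i\alpha\we\psi=-\frac{dw-i\,dv}{w}\we\psi=0,$$
so $\lambda\we\bet=0$ by (\ref{ad}). Lemma \ref{adapted} now gives
(\ref{gray3}). Finally, $\nu\ne0$ exactly where $dh\neq0$, so the structure is
strictly almost K\"ahler. \qed

\section{Proof of Theorem \ref{thm1}}

Throughout this section $(M,g,J,\Om)$ is a connected strictly almost \ka
4-manifold satisfying (\ref{gray3}). In particular $U$ is not empty.

\subsection{The Maurer--Cartan equations}

\begin{prop}\label{key}
Every adapted coframe on $U$ has $\sigma=0$ and satisfies
\begin{equation}\label{MC}
\begin{aligned}
d\theta&=-i\alpha\we\theta-\psi\we\bth,&\qquad d\psi&=-2i\alpha\we\psi,\\
i\,d\alpha&=-\psi\we\bps,& d\eta&=-i\beta\we\eta .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
On $U$ the forms $\theta,\bps$ are a basis of the $(1,0)$-forms. By Lemma
\ref{adapted}, $\sigma$ has type $(1,0)$ and $\lambda$ has type $(0,1)$. Hence
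there are functions $p,q$ with $\sigma\we\eta=-p\,\theta\we\bps$ and
$\lambda\we\bet=q\,\psi\we\bth$. With $\kappa=n\sigma+q\psi$, equations
(\ref{ad}) become
$$d\theta=-i\alpha\we\theta-\psi\we\bth+p\,\theta\we\bps,\qquad
d\psi=-2i\alpha\we\psi+\kappa\we\bth .$$

\smallskip\noindent{\it Step 1: $d^2\theta=0$.}
The two equations give
$d(\psi\we\bth)=-i\alpha\we\psi\we\bth+\psi\we\bps\we\theta$, and therefore
$$0=d^2\theta=-(i\,d\alpha+\psi\we\bps)\we\theta
+ip\,\alpha\we\theta\we\bps+d(p\,\theta\we\bps).$$
Wedging with $\theta$ leaves $p\,\psi\we\bth\we\bps\we\theta=0$, so $p=0$. Thus
$n\sigma=m\bps$ for some function $m$, and
$(i\,d\alpha+\psi\we\bps)\we\theta=0$. The 2-form in parentheses is purely
imaginary, so its product with $\bth$ vanishes too. Hence, for a real function
$K$,
\begin{equation}\label{dalpha}
i\,d\alpha=-\psi\we\bps+K\,\theta\we\bth .
\end{equation}

\smallskip\noindent{\it Step 2: $d^2\psi=0$.}
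Using (\ref{dalpha}) and $d\bth=i\alpha\we\bth-\bps\we\theta$, we find
$$0=d^2\psi=-2K\,\psi\we\theta\we\bth+(d\kappa+3i\alpha\we\kappa)\we\bth
+\kappa\we\bps\we\theta ,$$
where now $\kappa=m\bps+q\psi$. Wedging with $\bth$ shows that $q=0$. So
$\kappa=m\bps$ and $d\bps=2i\alpha\we\bps+\bar m\,\psi\we\theta$, and the
equation reads
$$(|m|^2-2K)\,\psi\we\theta\we\bth+\mu\we\bps\we\bth=0,\qquad
\text{where } \mu=dm+5im\alpha .$$
Wedging with $\bps$ gives $2K=|m|^2$. It follows that $\mu=r\bth+r'\bps$ for some
functions $r,r'$.

\smallskip\noindent{\it Step 3: $d^2\alpha=0$.}
The formulas for $d\theta$ and $d\psi$ show that $\theta\we\bth$ and
$\psi\we\bps$ are closed. Differentiating (\ref{dalpha}) therefore gives
$d|m|^2\we\theta\we\bth=0$. Since $d|m|^2=\bar m\mu+m\bar\mu$, this means
$\bar mr'=0$. On the open set where $m\ne0$ we thus have
$$\frac{dm}{m}+5i\alpha=\frac rm\,\bth .$$
Apply $d$ and wedge with $\theta\we\bth$. The right side gives $0$, because
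$d\bth\we\theta\we\bth=0$. The left side gives
$-5\,\psi\we\bps\we\theta\we\bth$ by (\ref{dalpha}), and this never vanishes. So
that open set is empty.

Hence $m=0$, and consequently $\sigma$, $\kappa$ and $K$ all vanish. The last
equation of (\ref{MC}) now follows from (\ref{str}).
\end{proof}

Let $I$ be equal to $J$ on $D$ and to $-J$ on $D^\perp$. Its $(1,0)$-forms are
spanned by $\bth$ and $\eta$, so $I$ is parallel on $U$ by Lemma
\ref{basic}(iii).

\subsection{The zeros of the Nijenhuis tensor}

\begin{prop}\label{ext}
The set $U$ is dense, and $I$ extends to a \ka structure $(g,I)$ on $M$.
\end{prop}

\begin{proof}
The function $|n|^2$, extended by zero, is a constant multiple of $|\na J|^2$. So
$u=\log|n|$ is bounded above on compact subsets of $M$ and tends to $-\infty$ at
the boundary of $U$.

Near a point of $U$, multiply $\eta$ by a function of modulus one so that $n>0$.
Then $\lambda/n=du+i(2\alpha+\beta)$ has type $(0,1)$, that is,
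$2\alpha+\beta=du\circ J$. Let $\Delta=\operatorname{div}\operatorname{grad}$.
From $*du=-(du\circ J)\we\Om$, $d\Om=0$ and (\ref{MC}) we get
$$\Delta u\ \mathrm{vol}=-d(2\alpha+\beta)\we\Om
=2|n|^2\,\mathrm{vol}-d(\alpha+\beta)\we\Om .$$
The right side is smooth on $M$. Hence $\Delta u$ is bounded on $U\cap C$ for
each compact $C\subset M$.

Fix a smooth convex function $G$ with $G=0$ on $(-\infty,-2]$ and $G'=1$ on
$[-1,\infty)$. For $k\ge1$, the functions $G(u/k)$ and $c_k=G'(u/k)$, extended by
zero, are smooth on $M$ and locally bounded uniformly in $k$. We have
$$k^{-2}G''(u/k)\,|du|^2=\Delta\big(G(u/k)\big)-k^{-1}c_k\,\Delta u .$$
Integrate against a non-negative test function and move the first Laplacian onto
that function. This shows that the left side is bounded in $L^1_{\rm loc}(M)$,
uniformly in $k$. As $G''$ is bounded and non-negative, the forms
$dc_k=k^{-1}G''(u/k)\,du$ are bounded in $L^2_{\rm loc}(M)$. They vanish outside
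$\{0<|n|\le e^{-k}\}$, and these sets decrease to the empty set. By the
Cauchy--Schwarz inequality, $dc_k\to0$ in $L^1_{\rm loc}(M)$.

Let $\hat I$ be the extension of $I$ by zero. In $L^1_{\rm loc}(M)$ we have
$c_kI\to\hat I$ and $\na(c_kI)=dc_k\otimes I\to0$. Thus $\na\hat I=0$ in the
sense of distributions. By elliptic regularity for $\na^*\na$, the tensor
$\hat I$ agrees almost everywhere with a smooth parallel tensor. The latter
equals $I$ on $U$, so its norm is a non-zero constant. Therefore $M\setminus U$
has measure zero. By continuity, the extension is an orthogonal almost complex
structure.
\end{proof}

Again by continuity, $I$ commutes with $J$, and $D=\ker(I-J)$ and
$D^\perp=\ker(I+J)$ are smooth plane fields on all of $M$. Near any point of $M$
we can now choose a unitary coframe with $\ker\theta=D$. Since $U$ is dense, this
coframe is adapted and satisfies (\ref{MC}) everywhere.

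\subsection{Integration}
Represent a section $X$ of $D^\perp$ by the complex function $x=\theta(X)$, and
consider the real-linear equation
\begin{equation}\label{flat}
dx+i\alpha x+\psi\bar x=0 .
\end{equation}
If $\theta$ is replaced by $e^{ia}\theta$, then $\alpha$ becomes $\alpha-da$ and
$\psi$ becomes $e^{2ia}\psi$. So (\ref{flat}) defines the parallel sections of a
connection on the real bundle $D^\perp\to M$. Its curvature is
$$x\mapsto(i\,d\alpha+\psi\we\bps)\,x+(d\psi+2i\alpha\we\psi)\,\bar x,$$
which vanishes by (\ref{MC}). The next statement completes the proof of Theorem
\ref{thm1}.

\begin{prop}\label{chart}
Near any point, $(g,\Om)$ has the form {\rm(\ref{model})}, and $\partial_t$,
$\partial_z$ are a basis of the solutions of {\rm(\ref{flat})}. Any given
non-zero solution $X$ can be taken as $\partial_t$, in which case
$w=|X|^{-2}$.
\end{prop}

\begin{proof}
For two solutions $x,y$ of (\ref{flat}), the form
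$d(\bar xy)=-\bps xy-\psi\bar x\bar y$ is real, so $\operatorname{Im}(\bar xy)$
is constant. Let $x=\theta(X)$ and choose $y$ with
$\operatorname{Im}(\bar xy)=1$. Write $\theta=x\tau+y\tau'$ with real 1-forms
$\tau,\tau'$. Then
$$0=d\theta+i\alpha\we\theta+\psi\we\bth=x\,d\tau+y\,d\tau',$$
so locally $\tau=dt$ and $\tau'=dz$. Define $h=w+iv$ by $y=i\bar hx$. Then
$w=|x|^{-2}$ and $\theta=x(dt+i\bar h\,dz)$, whence
$$|\theta|^2=w\,dz^2+\frac1w(dt+v\,dz)^2,\qquad
\tfrac i2\theta\we\bth=-dz\we dt .$$

By the last equation of (\ref{MC}), $D^\perp=\ker\eta$ is integrable, and
$\mathcal L_Z\eta=-i\beta(Z)\eta$ for $Z$ tangent to $D^\perp$. Hence $|\eta|^2$
and $\frac i2\eta\we\bet$ descend to a metric $g_\Sigma$ and its area form
$\Om_\Sigma$ on a local leaf space $\Sigma$. Together with $z$ and $t$, the
projection to $\Sigma$ is a local diffeomorphism to $\Sigma\times\R^2$, and
$\partial_t,\partial_z$ are the sections of $D^\perp$ represented by $x,y$.
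Finally, (\ref{flat}) gives
$$d\bar h=-i\,\frac{x\,dy-y\,dx}{x^2}=\frac{2\psi}{x^2}=\frac{2n}{x^2}\,\bet .$$
So $h$ is a holomorphic function on $\Sigma$. It is constant on no open set,
because $U$ is dense.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Suppose that $M$ is compact and connected and carries a strictly almost \ka
structure satisfying (\ref{gray3}). By Proposition \ref{ext}, $(M,g,I)$ is a
compact \ka surface. We use the standard fact that on a compact \ka manifold the
holomorphic 1-forms are closed, and their real parts are exactly the real
harmonic 1-forms \cite[Ch.~0, \S7]{GH}. In this section ``holomorphic'' refers to
$I$.

Let $\pi:\tilde M\to M$ be the universal cover, with deck group $\Gamma$. Let
$V\cong\R^2$ be the space of solutions of (\ref{flat}) on $\tilde M$; it is
$\Gamma$-invariant. By Proposition \ref{chart}, its elements are commuting
Killing fields which preserve $\Om$ and $I$, span $D^\perp$, and have constant
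length along the leaves of $D^\perp$. They are complete, because $\tilde M$ is.
Thus $V$ acts on $\tilde M$ by the time-one flows $\exp Z$. Using this action,
each chart of Proposition \ref{chart} extends to a holomorphic local isometry
$\Sigma\times\R^2\to\tilde M$, defined on the whole $\R^2$-factor.

We shall find a non-zero $Z\in V$ with $\exp Z\in\Gamma$, and then apply the
maximum principle to a shortest such field.

\smallskip\noindent{\it Step 1: $b_1(M)>0$.}
The forms $\alpha$ and $\beta$ define metric connections on the oriented plane
bundles $D^\perp$ and $D$. So the Euler class of $TM$ is represented by a
multiple of $d\alpha\we d\beta$. By (\ref{MC}), $d\alpha$ is a multiple of
$\eta\we\bet$, while $d^2\eta=0$ gives $d\beta\we\eta=0$. Hence the Euler
characteristic $2-2b_1+b_2$ vanishes, and $b_1>0$.

\smallskip\noindent{\it Step 2: harmonic 1-forms vanish on $D^\perp$.}
Let $\varphi$ be a holomorphic 1-form on $M$, and let $F$ be a primitive of its
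pull-back to $\Sigma\times\R^2$, with $\Sigma$ a disc. Then $|dF|$ is bounded.
Each $\{\zeta\}\times\R^2$ is a Euclidean plane with linear holomorphic
coordinate $t-ih(\zeta)z$. By Liouville's theorem,
$$F=F_1(\zeta)\,(t-ih(\zeta)z)+F_0(\zeta).$$
By (\ref{model}), the length of a vector tangent to $\Sigma$ does not depend on
$(z,t)$. So the derivatives of $F$ along $\Sigma$ are bounded in $(z,t)$, which
forces $F_1$ and $hF_1$ to be constant. Since $h$ is not constant, $F_1=0$. Thus
$\varphi$ vanishes on $D^\perp$.

\smallskip\noindent{\it Step 3: there is a compact leaf.}
By Step 1 there is a holomorphic 1-form $\varphi\ne0$, and
$\operatorname{Re}\varphi\we\operatorname{Im}\varphi\not\equiv0$. The harmonic
1-forms have a basis with integral periods, so two elements $a_1,a_2$ of this
basis satisfy $a_1\we a_2\not\equiv0$. Integrating them gives a map
$M\to\R^2/\mathbb Z^2$ whose image contains an open set. By Sard's theorem it has
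a non-empty regular fiber. Let $L$ be a component of this fiber. By Step 2, $L$
is a compact leaf of $D^\perp$, and $a_1,a_2$ restrict to a basis of $D^*$ at
each point of $L$.

\smallskip\noindent{\it Step 4: the group
$\Lambda=\{Z\in V:\exp Z\in\Gamma\}$ is not trivial.}
Take $o\in\pi^{-1}(L)$. The map $Z\mapsto\pi(\exp(Z)\,o)$ is a local isometry
from the Euclidean plane $(V,g_o)$ to the compact oriented surface $L$, hence a
non-trivial covering. Its deck transformations are orientation-preserving
isometries without fixed points, so they are translations. Let $Z\ne0$ be one of
them, and let $\gamma\in\Gamma$ satisfy $\gamma o=\exp(Z)\,o$.

The isometry $f=\gamma^{-1}\circ\exp Z$ fixes $o$. It satisfies $\pi\circ f=\pi$
on the orbit of $o$, so $df_o$ is the identity on $D^\perp_o$ and preserves
$D_o$. By Step 2 and Cartan's formula, $f$ also preserves $\pi^*a_1$ and
$\pi^*a_2$, so $df_o$ is the identity on $D_o$. Hence $f$ is the identity, and
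$Z\in\Lambda$.

\smallskip\noindent{\it Step 5: the contradiction.}
The subgroup $\Lambda\subset V$ is $\Gamma$-invariant. It is discrete, since $V$
acts locally freely and $\Gamma$ has discrete orbits. Consider
$$\inf\{\,|Z|_o\ :\ Z\in\Lambda\setminus\{0\},\ o\in\tilde M\,\}.$$
By invariance we may restrict $o$ to a compact set whose $\Gamma$-translates
cover $\tilde M$. On this set the norms $|\cdot|_o$ on $V$ are uniformly
equivalent, so only finitely many $Z$ need be considered. The infimum is
therefore attained at some pair $(Z,o)$.

Apply Proposition \ref{chart} at $o$ with $\partial_t=Z$. The harmonic function
$w=|Z|^{-2}$ on $\Sigma$ has an interior maximum. So $w$, and with it $h$, is
constant near that point. This contradicts Proposition \ref{chart} and proves
Theorem \ref{thm2}. \qed

\end{document}
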